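\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\Low}{\mathbf{Low}}
\newcommand{\Sq}{\mathbf{Sq}}
\newcommand{\pf}{\noindent{\em Proof.\ }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\stage}[1]{\medskip\noindent{\em Stage #1.}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Polynomial sequences with square root discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha$ be irrational. It is classical that the counting error in
the equidistribution of $\alpha n^2+\beta n$ modulo one, $n\le N$, is
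never $o(\sqrt N)$. We show that it can be $O(\sqrt N)$, uniformly over
all arcs and all $N$. In fact the pairs $(\alpha,\beta)$ with this
property form a set of full dimension. The same upper bound holds on a
set of full dimension in every higher degree. The proofs combine local
fourth moment estimates with a Cantor set construction.
\end{abstract}

\section{Introduction}

This paper is concerned with one question.

\begin{itemize}
\item[] {\em How evenly can the values of a non-linear polynomial be
distributed modulo one?}
\end{itemize}

\noindent We measure evenness by the unnormalised discrepancy
$$
\Delta_N(x_n):=\sup_U\big|\#\{1\le n\le N : x_n\in U\}-N|U|\,\big| ,
$$
where $U$ runs over the arcs of $\TT=\RR/\ZZ$ and $|\cdot|$ is Lebesgue
measure. We write $e(x):=e^{2\pi ix}$, and $\dim$ stands for Hausdorff
dimension. Koksma's inequality gives
\begin{equation}\label{koksma}
\Big|\sum_{n=1}^N e(x_n)\Big|\le 2\pi\,\Delta_N(x_n).
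\end{equation}

\subsection{The linear setup and the set $\Low$}

In degree one the answer is well known; see \cite{DT}. No $\alpha$ has
$\Delta_N(\alpha n)=o(\log N)$, so the best behaved numbers are those in
$$
\Low:=\{\alpha\in\RR : \Delta_N(\alpha n)=O(\log N)\}.
$$
By a theorem of Khintchine this set has measure zero. It contains the
badly approximable numbers, and so $\dim\Low=1$ by Jarn\'{\i}k
\cite{J28}. Thus the universal lower bound is attained on a null set of
full dimension. We show that the same picture holds in degree two.

\subsection{The quadratic setup and the set $\Sq_2$}

For $d\ge2$ let
$$
\Sq_d:=\{z\in\RR^d : z_d\notin\mathbb{Q},\ \
\Delta_N(z_1n+\dots+z_dn^d)=O(\sqrt N)\}.
$$
When $d=2$ we write $z=(\beta,\alpha)$. The following lower bound goes
back to Hardy \& Littlewood \cite{HL} and Behnke \cite{Be}. A short proof
is included in \S\ref{last}.

\begin{itemize}
\item[] {\bf [Q1]} \ $\limsup_{N\to\infty}\Delta_N(\alpha n^2+\beta n)/\sqrt N>0$
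\ whenever $\alpha$ is irrational.
\end{itemize}

\noindent Typical coefficients do worse. For almost all $\alpha$, the work
of Fiedler, Jurkat \& K\"orner \cite{FJK} and \eqref{koksma} give
$\Delta_N(\alpha n^2)\ge\sqrt N(\log N)^{1/4}$ infinitely often. For
almost all $(\alpha,\beta)$, the work of Fedotov \& Klopp \cite{FK} gives
the corresponding statement with exponent $1/6$. In particular
$|\Sq_2|=0$.

In the other direction, Hardy \& Littlewood \cite{HL} proved that
$\sum_{n\le N}e(\alpha n^2+\beta n)=O(\sqrt N)$ for badly approximable
$\alpha$. The discrepancy, however, involves all the sums
$\sum_{n\le N}e(kx_n)$ at once, and for such $\alpha$ Weyl's method gives
$\Delta_N\ll N^{1/2+\varepsilon}$. Even if every one of these sums were
$O(\sqrt N)$ uniformly in $k$, the Erd\H{o}s--Tur\'an inequality would
give only $\sqrt N\log N$. As far as we know, it has remained open whether
{\bf [Q1]} is sharp, that is, whether

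\begin{itemize}
\item[] {\bf [Q2]} \ $\Sq_2\ne\emptyset$.
\end{itemize}

\noindent Our main result proves this in a strong form.

\begin{theorem}\label{main}
$\dim\Sq_2=2$.
\end{theorem}

Together with {\bf [Q1]}, it answers the opening question in degree two.

\begin{corollary}
Among quadratic polynomials with irrational leading coefficient, the least
possible order of $\Delta_N$ is exactly $\sqrt N$.
\end{corollary}

\subsection{The general setup and the sets $\Sq_d$}

For $d\ge3$, the bounds near $\sqrt N$ that we know of are all metric. For
almost all $\alpha$, a theorem of R.~C.~Baker \cite{Ba} gives
$\Delta_N(\alpha n^d)\ll\sqrt N(\log N)^{3/2+\varepsilon}$, and
Aistleitner \& Larcher \cite{AL} show that
$\Delta_N(\alpha n^d)\ge N^{1/2-\varepsilon}$ infinitely often. See Chen
\& Shparlinski \cite{CS} for general polynomials. Chen, Kerr, Maynard \&
Shparlinski \cite{CKMS} prove that almost every Weyl sum has exact order
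$\sqrt N$ along a subsequence.

Theorem~\ref{main} uses the transformation formula for quadratic sums,
which is not available in higher degree. A third free coefficient makes up
for this, and the remaining terms may then be arbitrary.

\begin{theorem}\label{cubic}
Let $(y_n)$ be any real sequence. Then the set of $z\in\RR^3$ such that
$$
\Delta_N(y_n+z_1n+z_2n^2+z_3n^3)=O(\sqrt N)
$$
has Hausdorff dimension $3$.
\end{theorem}

Apply this to every sequence $y_n=z_4n^4+\dots+z_dn^d$. The slicing
inequality \cite[2.10.25]{Fed} shows that a subset of $\RR^d$ has
dimension $d$ if all its fibres over $\RR^{d-3}$ have dimension $3$. The
points with $z_d$ rational form a set of dimension $d-1$, so we obtain the
following.

\begin{corollary}
$\dim\Sq_d=d$ for every $d\ge2$.
\end{corollary}

\noindent We do not prove the analogue of {\bf [Q1]} for $d\ge3$.

\section{Preliminaries}

A {\em dyadic} number is one of $1,2,4,\dots$. Let
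$F_K(t):=\sum_{|k|<K}(1-|k|/K)e(kt)$ be the Fej\'er kernel. Given a
sequence $(x_n)$ and a finitely supported real weight $w$, put
$$
G_K(w)(t):=\sum_n w(n)\big(F_K(t-x_n)-1\big)
=\sum_{0<|k|<K}\Big(1-\frac{|k|}K\Big)e(-kt)\sum_n w(n)e(kx_n).
$$
Norms $\|\cdot\|_p$ refer to the variable $t\in\TT$. For any trigonometric
polynomial $g$ of degree less than $K$, Cauchy's inequality applied to the
coefficients of $g^2$ gives the first of the bounds
\begin{equation}\label{easy}
\|g\|_\infty^4\le4K\|g\|_4^4,\qquad
\|G_K(w)\|_\infty\le K\sum_n|w(n)| .
\end{equation}
The second follows from $0\le F_K\le K$.

\subsection{The basic strategy}

Keeping the sum over $k$ inside the norm allows different frequencies to
cancel. We aim at the following property: for some constant $C\ge1$,
\begin{equation}\label{goal}
\|G_K(1_{[1,N]})\|_\infty\le CK^{15/16}\sqrt N
\qquad\text{for all $N$ and all dyadic }K\le4\sqrt N .
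\end{equation}
The next lemma is a variant of the usual smoothing inequality.

\begin{lemma}\label{smooth}
If \eqref{goal} holds then $\Delta_N(x_n)\ll C\sqrt N$.
\end{lemma}

\pf Let $\nu:=\sum_{n=1}^N\delta_{x_n}-N\,dt$, so that
$G_K:=G_K(1_{[1,N]})=\nu*F_K$. Let $K_0$ be dyadic with
$\sqrt N\le K_0<2\sqrt N$. The Fourier coefficients of $2F_{4K}-F_{2K}$
equal $1$ for $|k|\le2K$. Hence
$$
G_{2K}-G_K=(2G_{4K}-G_{2K})*(F_{2K}-F_K).
$$
For an arc $U$ we have
$\|1_U*F_K-1_U\|_1\le2\int_{-1/2}^{1/2}|t|F_K(t)\,dt\ll K^{-1}\log2K$.
So for dyadic $K<K_0$,
$$
\Big|\int_U(G_{2K}-G_K)\Big|\ll C\sqrt N\,K^{-1/16}\log 2K .
$$
Since $G_1=0$, summing gives $\int_UG_{K_0}\ll C\sqrt N$ for every arc.

As $\nu(\TT)=0$, we have $\Delta_N=\sup_U\nu(U)$. Let $\delta:=2/K_0$ and
let $U^+$ be the $\delta$-neighbourhood of $U$. If $|t|\le\delta$ then
$\nu(U^++t)\ge\nu(U)-2\delta N$. These $t$ carry a proportion $p\ge3/4$ of
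the mass of $F_{K_0}$. Therefore
$$
\int_{U^+}G_{K_0}\ge p\,\nu(U)-2\delta N-(1-p)\Delta_N .
$$
Taking the supremum over $U$ gives
$\Delta_N/2\le2\delta N+O(C\sqrt N)$. \qed

Theorems~\ref{main} and~\ref{cubic} now follow from the next two
statements.

\begin{proposition}\label{p1}
Let $x_n=\alpha n^2+\beta n$. The set of $(\beta,\alpha)\in[0,1]^2$
satisfying \eqref{goal} for some $C$ has dimension $2$.
\end{proposition}

\begin{proposition}\label{p2}
Let $x_n=y_n+z_1n+z_2n^2+z_3n^3$. The set of $z\in[0,1]^3$ satisfying
\eqref{goal} for some $C$ has dimension $3$.
\end{proposition}

\subsection{A Cantor framework}

\noindent{\bf The parameters.} Let $d\in\{2,3\}$ and $R:=2^\rho$, where
$\rho\ge2400$ is an integer. For $s\ge0$ and $T=R^s$, a {\em box of level
$s$} is a set
$$
\prod_{i=1}^d\,[m_iT^{-i},(m_i+1)T^{-i}]\subset[0,1]^d,\qquad m_i\in\ZZ .
$$
It splits into $Q:=R^{d(d+1)/2}$ boxes of level $s+1$, called its
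children.

\medskip

\noindent{\bf The construction.} Let $\JJ_0:=\{[0,1]^d\}$. To form
$\JJ_s$, start with all children of the boxes in $\JJ_{s-1}$. Then, for
each $s'<s$ and each $B\in\JJ_{s'}$, remove some of those lying in $B$,
of total volume at most $p_{s',s}|B|$. Put
$\KK:=\bigcap_s\bigcup_{B\in\JJ_s}B$.

\medskip

\noindent{\bf The result.} Suppose that
\begin{equation}\label{cond}
\sum_{s'<s}4^{\,s-s'}p_{s',s}\le1\qquad\text{for all }s\ge1 .
\end{equation}
Badziahin \& Velani \cite[Proposition 3]{BV} prove that there are then
nested collections $\mathcal L_s\subset\JJ_s$, with
$\mathcal L_0=\JJ_0$, such that every member of $\mathcal L_s$ has at
least $Q/2$ children in $\mathcal L_{s+1}$. In their notation $R_n=Q$ and
$r_{m,n}=Q^{n+1-m}p_{m,n+1}$. They state this for an interval split
repeatedly into $Q$ equal parts. It applies to boxes because the two trees
are isomorphic.

\begin{lemma}\label{cantor}
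If \eqref{cond} holds then $\dim\KK\ge d-1/\rho$.
\end{lemma}

\pf Divide a unit mass equally among the children in each $\mathcal L_s$.
This defines a measure on $\KK$ in which a box $B$ of level $s$ is
assigned mass at most $(2/Q)^s=2^s|B|$. A ball of radius
$r\in(R^{-s-1},R^{-s}]$ meets boxes of level $s$ of total volume at most
$(4R^{-s})^d$. Its mass is therefore $\ll_R r^{d-1/\rho}$, and the mass
distribution principle applies. \qed

Because of the factor $4^{s-s'}$ in \eqref{cond}, mean values over the
whole cube are not enough. We need mean values over boxes only a few
levels above the one being constructed.

\subsection{A local mean value theorem}

Fix a family $\mathcal W$ of smooth real functions supported in $[-1,2]$
which is bounded in $C^r$ for every $r$. Let $K\ge2$, $L\ge\sqrt K$ and
$m\ge0$ be integers, and put $H:=K(m+1)$. Consider
\begin{equation}\label{defg}
g(t):=\sum_{0<|k|<K}c_k\,e(-kt)S_k,\qquad
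S_k:=\sum_{n\in\ZZ}w\Big(\frac nL-m\Big)e\big(k(\alpha n^2+\beta n)\big),
\end{equation}
where $w\in\mathcal W$, $|c_k|\le1$ and $c_{-k}=\overline{c_k}$. Thus $g$
is real.

\begin{theorem}\label{local}
With implied constants depending on $\mathcal W$, the following hold.
\begin{itemize}
\item[\rm(a)]
$\int_{[0,1]^2}\|g\|_4^4\,d\alpha\,d\beta\ll K^{5/2}L^2$.
\item[\rm(b)] Let $0<\eta<1$. Let $a,b,q$ be integers with $(a,q)=1$ and
$1\le q\le LH^{-27}$, and let
$$
\Omega:=\{(\beta,\alpha) : \eta\le q^2|\alpha-a/q|\le2,\ \ |q\beta-b|\le2\}.
$$
Then $\int_\Omega\|g\|_4^4\,d\alpha\,d\beta\ll_\eta q^{-3}K^{5/2}L^2$.
\end{itemize}
\end{theorem}

The proof occupies \S\ref{prelim} and \S\ref{prooflocal}.

\section{Proof of Proposition \ref{p1} modulo Theorem \ref{local}}

Fix a smooth function $\Psi:\RR\to[0,1]$ equal to $1$ on $(-\infty,0]$ and
to $0$ on $[1,\infty)$. For $i\in\{0,1\}$, the function
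$w_i(u):=\Psi(u)-\Psi((u+i)/2)$ is supported in $[-1,2]$. Given $N$ and a
dyadic $L$, put $m_L:=\lfloor N/L\rfloor$ and $i_L:=m_L-2m_{2L}$. Then
$$
w_{i_L}(n/L-m_L)=\Psi(n/L-m_L)-\Psi\big(n/(2L)-m_{2L}\big).
$$
Hence for integers $n$ the following sum over dyadic $L$ telescopes:
\begin{equation}\label{tele}
1_{[1,N]}(n)=\sum_{L\le N}\big(w_{i_L}(n/L-m_L)-w_0(n/L)\big).
\end{equation}

In this section a {\em test} is a quadruple $\tau=(w,K,L,m)$, where
$w\in\{w_0,w_1\}$, $K$ and $L$ are dyadic with $2\le K\le L^2$, and
$m\ge0$ is an integer. Its {\em height} is $H:=K(m+1)$. Put
$G_\tau:=G_K(w(\cdot/L-m))$. Let $A$ be a large constant, to be chosen in
terms of $R$. A point $(\beta,\alpha)$ {\em passes} $\tau$ if
\begin{equation}\label{pass}
\|G_\tau\|_\infty\le AK^{15/16}L^{1/2}(m+1)^{3/8}.
\end{equation}

Suppose that a point passes every test. In \eqref{tele}, use \eqref{pass}
for $L\ge\sqrt K$ and \eqref{easy} for $L<\sqrt K$. For $K\le4\sqrt N$
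this gives
\begin{equation}\label{sumup}
\|G_K(1_{[1,N]})\|_\infty\ll AK^{15/16}\sum_{L\le N}N^{3/8}L^{1/8}+K^{3/2}
\ll AK^{15/16}\sqrt N ,
\end{equation}
which is \eqref{goal}. So it suffices to construct a set $\KK$ that
satisfies \eqref{cond} and whose points pass every test.
Proposition~\ref{p1} then follows from Lemma~\ref{cantor} on letting
$\rho\to\infty$.

\subsection{Constructing the collections $\JJ_s$}

To each test attach the levels
$$
s_+:=\lceil\log_R(LH)\rceil,\qquad
s_-:=\max\{0,\lfloor\log_R(LH^{-27})\rfloor\}.
$$
Since $H\ge2$ we have $s_-<s_+$. Also $R^{s_+-s_-}\le R^2H^{28}$, and so
\begin{equation}\label{mem1}
4^{s_+-s_-}\le16H^{56/\rho}\le16H^{1/8}.
\end{equation}
When forming $\JJ_s$, we remove a child if either
\begin{itemize}
\item[(i)] its $\alpha$-side is within $R^{-2s}$ of a rational with
denominator at most $R^{s-1}$, or
\item[(ii)] it contains a point that fails a test with $s_+=s$.
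\end{itemize}
By (ii), the points of $\KK$ pass every test.

\subsection{Counting removed boxes}

\noindent{\em Stage 1.} The rationals in (i) are at least $R^{-2(s-1)}$
apart. So at most two of them affect a given box of level $s-1$. Each
affects at most four of the $R^2$ parts into which the $\alpha$-side of
that box is split. Thus (i) removes a proportion at most $8/R^2$ of each
box in $\JJ_{s-1}$.

\stage{2} Fix a test and a box $B\in\JJ_s$ with $s=s_-$. We claim that
every $g$ of the form \eqref{defg} with the same $K,L,m$ satisfies
\begin{equation}\label{meanB}
\int_B\|g\|_4^4\ll_R K^{5/2}L^2\,|B| .
\end{equation}
For $s=0$ this is Theorem~\ref{local}(a), so let $s\ge1$. Given
$q\le R^{s-1}$, apply (i) at the least level $s'\ge1$ with
$q\le R^{s'-1}$. Since $R^{s'}\le R^2q$, it shows that
\begin{equation}\label{bad}
|\alpha-a/q|\ge R^{-4}q^{-2}\qquad\text{on $B$, for all }a\in\ZZ .
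\end{equation}
Take $\alpha_0$ in the $\alpha$-side of $B$. Dirichlet's theorem gives a
reduced fraction $a/q$ with $q\le R^{s-1}$ and
$|\alpha_0-a/q|\le q^{-1}R^{1-s}$. By \eqref{bad} we have $q\ge R^{s-5}$,
and so $q^{-3}\le R^{15}|B|$. The sides of $B$ have lengths at most
$q^{-1}$ and $q^{-2}$. Hence $B\subset\Omega$ for $\eta=R^{-4}$ and a
suitable $b$. Finally $q\le R^s\le LH^{-27}$, so Theorem~\ref{local}(b)
gives \eqref{meanB}.

\stage{3} Let $T:=R^{s_+}\ge LH$ and $i,j\in\{0,1\}$. The function
$T^{-i-2j}\partial_\beta^i\partial_\alpha^jG_\tau$ is a bounded multiple of
a function $g_{ij}$ of the form \eqref{defg}. Its coefficients and weight
are
$$
c_k=\Big(1-\frac{|k|}K\Big)\Big(\frac{k\sqrt{-1}}K\Big)^{i+j}
\qquad\text{and}\qquad
w(u)\Big(\frac{u+m}{m+1}\Big)^{i+2j}.
$$
We take these weights as the family $\mathcal W$. A smooth function $f$ on
the unit square satisfies
$\max|f|\le\int(|f|+|f_x|+|f_y|+|f_{xy}|)$. Rescale this to a box $B'$ of
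level $s_+$, and use H\"older's inequality and \eqref{easy}. We get
$$
|B'|\max_{B'}\|G_\tau\|_\infty^4
\ll\sum_{i,j}\int_{B'}\|g_{ij}\|_\infty^4
\ll K\sum_{i,j}\int_{B'}\|g_{ij}\|_4^4 .
$$
By \eqref{meanB}, the sum of this over $B'\subset B$ is
$\ll_RK^{7/2}L^2|B|$. Comparing with \eqref{pass}, the boxes removed on
account of $\tau$ fill a proportion
$$
\ll_R A^{-4}K^{-1/4}(m+1)^{-3/2}
$$
of each $B\in\JJ_{s_-}$.

\stage{4} Given $s$, $w$, $K$ and $m$, at most $\rho$ values of $L$ have
$s_+=s$. By Stages 1 and 3 and \eqref{mem1}, the left side of
\eqref{cond} is at most
$$
\frac{32}{R^2}+O_R\Big(A^{-4}\sum_{K\text{ dyadic}}\ \sum_{m\ge0}
K^{-1/8}(m+1)^{-11/8}\Big).
$$
This is less than $1$ when $A$ is large enough. \qed

\section{Proof of Proposition \ref{p2}}

In this section $d=3$, and implied constants are absolute unless
indicated. We do not use Theorem~\ref{local}. Instead, the local mean
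values are kept under control by the construction itself.

\subsection{Local averages}

Let $\omega$ be the mean of $(\sin\pi u/\pi u)^2$ and its translate by
$1/2$. Then $\int\omega=1$, $\omega(u)\asymp(1+u^2)^{-1}$, and
$\widehat\omega$ vanishes outside $(-1,1)$. For a box $B$ of level $s$
with centre $c$, put $T:=R^s$ and
$$
\omega_B(z):=\prod_{i=1}^3T^i\omega\big(T^i(z_i-c_i)\big),\qquad
\EE_Bf:=\int_{\RR^3}f\,\omega_B .
$$
We need three standard properties.

\begin{itemize}
\item[\bf W1.] $\EE_B\,e(\xi\cdot z)=0$ unless $|\xi_i|<T^i$ for
$i=1,2,3$.
\item[\bf W2.] If $f\ge0$, then the mean of $\EE_{B'}f$ over the boxes
$B'\subset B$ of any fixed level is $\ll\EE_Bf$.
\item[\bf W3.] Let $f\ge0$ be a trigonometric polynomial whose frequencies
satisfy $|\xi_i|\le T^i$. Then $f(z)\le C_0\EE_Bf$ for $z\in B$, and
$\EE_{B'}f\le C_0\EE_Bf$ for every box $B'\subset B$. Here $C_0\ge1$ is an
absolute constant.
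\end{itemize}

\noindent The first is immediate. The second follows, one coordinate at a
time, from $\sum_{0\le j<P}(1+(Pu-j)^2)^{-1}\ll(1+u^2)^{-1}$. For the
third, take an even Schwartz function $\phi$ with $\widehat\phi=1$ on
$[-1,1]^3$, and let $\phi_T$ be its dilate to the shape of $B$ with the
same integral. Then $f=f*\phi_T\le f*|\phi_T|$. Both
$|\phi_T(z-\cdot)|$ and $\omega_{B'}*|\phi_T|$ are $\ll\omega_B$, the
latter because widths add when Cauchy kernels are convolved.

Let $N$ be dyadic. For dyadic $L\le N$, let $\DD_L$ be the partition of
$[N,2N)$ into half-open intervals of length $L$. For $I\in\DD_L$ and
dyadic $\lambda\le L$ put
$$
S_{k,I}:=\sum_{n\in I}e(kx_n),\qquad
Z_{k,I,\lambda}:=\sum_{J\in\DD_\lambda,\ J\subset I}|S_{k,J}|^2 .
$$
For $k\ge1$, dyadic $\lambda<L$ and dyadic $K$ with $2\le K\le L^2$,
define the following functions of $z$. Their dependence on $N$ is not
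shown.
\begin{gather*}
Y_{k,L}:=\frac1{NL}\sum_{I\in\DD_L}|S_{k,I}|^4,\qquad
V_{k,L,\lambda}:=\frac1{N\lambda}\sum_{I\in\DD_L}
\big(Z_{k,I,2\lambda}-Z_{k,I,\lambda}\big)^2,\\
W_{K,L}:=\frac1{K^{5/2}NL}\sum_{I\in\DD_L}\|G_K(1_I)\|_4^4 .
\end{gather*}
The next lemma uses the $L^4$ orthogonality argument of Fefferman
\cite{Fef} and C\'ordoba \cite{Co}.

\begin{lemma}\label{orth}
Let $\ell\le L$ be dyadic, and let $B$ be a box of level $s$ with
$T=R^s\le\ell^3/(64N^2)$. Then
\begin{itemize}
\item[\rm(a)] $(\EE_BY_{k,L})^{1/2}\ll1+\sum_{\lambda<\ell}
\big(\frac\lambda L\,\EE_BV_{k,L,\lambda}\big)^{1/2}$, the sum being over
dyadic $\lambda$;
\item[\rm(b)] $\EE_BV_{k,L,\lambda}\ll\EE_BY_{k,\ell}$ \ if
$\ell\le\lambda^2/L$;
\item[\rm(c)] $\EE_BW_{K,L}\ll\max_{1\le k<K}\EE_BY_{k,\ell}$ \ if
$\ell\le L/K^4$.
\end{itemize}
For $B=[0,1]^3$, with no condition involving $\ell$, we have
\begin{itemize}
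\item[\rm(d)] $\EE_BV_{k,L,\lambda}=1$ \ and \ $\EE_BW_{K,L}\ll1$.
\end{itemize}
\end{lemma}

\pf Let $k_1,\dots,k_4$ be non-zero integers with sum zero, and put
$\kappa:=\max|k_i|/\gcd(k_1,\dots,k_4)$. Suppose that
$n_1,\dots,n_4\in[N,2N)$ and $\EE_B\,e(\sum k_ix_{n_i})\ne0$. We claim
that either
\begin{itemize}
\item[(I)] the indices split into two pairs $\{i,j\}$, each with
$k_i=-k_j$ and $|n_i-n_j|<\ell$; or
\item[(II)] all the $n_i$ are within $5\kappa\ell$ of one another.
\end{itemize}
By W1 we have $|\sum k_in_i^j|<T^j$ for $j=1,2,3$. For the polynomial
$p(x)=(x-n_2)(x-n_3)(x-n_4)$ it follows that
$$
|p(n_1)|\le\Big|\sum_ik_ip(n_i)\Big|\le T^3+6NT^2+12N^2T<\ell^3 .
$$
So $n_1$ is at distance less than $\ell$ from another $n_j$, and the same
is true of each $n_i$. If (II) fails, we may therefore assume that
$|n_1-n_2|<\ell$ and $|n_3-n_4|<\ell$. Now
$$
\sum_ik_in_i=(k_1+k_2)(n_1-n_3)+k_2(n_2-n_1)+k_4(n_4-n_3).
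$$
If $k_1+k_2\ne0$ this gives $|n_1-n_3|\le3\kappa\ell$, and (II) would
hold. This proves the claim.

In (a)--(c) we split every sum into sums over intervals $J\in\DD_\ell$ and
expand. Write $J\sim J'$ if $J$ and $J'$ are within $5\ell$ of each other.
By the claim with $\kappa=1$, the average
$\EE_B\,S_{k,J_1}\overline{S_{k,J_2}}S_{k,J_3}\overline{S_{k,J_4}}$
vanishes unless
\begin{equation}\label{pairs}
J_1\sim J_2,\ J_3\sim J_4\qquad\text{or}\qquad J_1\sim J_4,\ J_2\sim J_3 .
\end{equation}

(a) By \eqref{pairs}, $\EE_B|S_{k,I}|^4\ll\EE_BZ_{k,I,\ell}^2$. Also
$Z_{k,I,\ell}=L+\sum_{\lambda<\ell}(Z_{k,I,2\lambda}-Z_{k,I,\lambda})$.
Sum over $I$ and apply Minkowski's inequality.

(b) We have
$Z_{k,I,2\lambda}-Z_{k,I,\lambda}=2\,\mathrm{Re}\sum_PS_{k,P^-}\overline{S_{k,P^+}}$,
where $P\subset I$ runs over $\DD_{2\lambda}$ and $P^\pm$ are its halves.
Expand the squared modulus of the sum over $P$. In each term, $J_1$ and
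$J_2$ lie in opposite halves of some $P$, and $J_3$ and $J_4$ lie in
opposite halves of some $P'$. In the first case of \eqref{pairs}, all four
intervals are within $O(\ell)$ of the midpoints of $P$ and $P'$. So a
given $J$ occurs in $O(L/\lambda)$ such terms. In the second case, a given
$J$ occurs in $O(\lambda/\ell)$ terms. By hypothesis
$L/\lambda\le\lambda/\ell$. Using $|u_1u_2u_3u_4|\le\sum|u_i|^4$ and
summing over $I$, we get
$$
N\lambda\,\EE_BV_{k,L,\lambda}\ll(\lambda/\ell)\,N\ell\,\EE_BY_{k,\ell}.
$$

(c) We have
$\|G_K(1_I)\|_4^4=\sum\prod_i(1-|k_i|/K)S_{k_i,I}$, summed over
$0<|k_i|<K$ with $\sum k_i=0$. Case (I) concerns $O(K^2)$ quadruples
$(k_i)$, and for each of them a given $J$ occurs in $O(L/\ell)$ terms.
Case (II) concerns $O(K^3)$ quadruples, and for each of them a given $J$
occurs in $O(K^3)$ terms. Hence, as in (b),
$$
K^{5/2}NL\,\EE_BW_{K,L}\ll\big(K^2L/\ell+K^6\big)\,N\ell\,
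\max_{1\le k<K}\EE_BY_{k,\ell}.
$$
By hypothesis $K^6\le K^2L/\ell$.

(d) Here $T=1$, so only the frequency zero survives in W1. The function
$Z_{k,I,2\lambda}-Z_{k,I,\lambda}$ is a sum of $L\lambda$ terms
$e(k(x_n-x_{n'}))$ with $n\ne n'$. Their frequencies are distinct, since
$n-n'$ and $n^2-n'^2$ determine $n$ and $n'$. This gives the first
statement. For the second, the proof of the claim shows that either the
$n_i$ are equal in pairs with opposite $k_i$, or all four are equal. So
$\EE_B\|G_K(1_I)\|_4^4\ll K^2L^2+K^3L\ll K^{5/2}L^2$. \qed

\subsection{Constructing the collections $\JJ_s$}

A {\em test} is now one of the functions $V_{k,L,\lambda}$ or $W_{K,L}$,
for any dyadic $N$. Its {\em height} is
$$
H:=k^4N/\lambda\quad\text{for }V_{k,L,\lambda},\qquad
H:=K^{1/2}N/L\quad\text{for }W_{K,L}.
$$
Let $A\ge512$ be a large constant, to be chosen in terms of $R$. To each
test attach the levels
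$$
s_+:=\lceil\log_R(8NH^2)\rceil,\qquad
s_-:=\max\{0,\lfloor\log_R(N(AH)^{-73})\rfloor\}<s_+ .
$$
Since $k$ and $K$ are at most $H^2$, the frequencies of a test satisfy
$|\xi_i|\le4H^2(2N)^i$. So W3 applies to it on boxes of level $s_+$.

When forming $\JJ_s$, we remove a child $B$ if $\EE_Bf>AH^{1/2}$ for some
test $f$ with $s_-<s\le s_+$.

\begin{lemma}\label{boot}
Let $A$ be large enough in terms of $R$. Then for all $s\ge0$, all
$B\in\JJ_s$ and all tests $f$,
\begin{align}
\EE_Bf&\le C_0AH^{1/2},\label{weak}\\
\EE_Bf&\le C_1\quad\text{if }s\le s_- .\label{strong}
\end{align}
Here $C_1$ is an absolute constant.
\end{lemma}

\pf We use induction on $s$. For $s=0$ both statements follow from
Lemma~\ref{orth}(d). Let $s\ge1$.

We first prove \eqref{weak} for all tests. If $s\le s_-$, then W2 and
\eqref{strong} for the parent of $B$ give $\EE_Bf\ll QC_1$, which is
enough for large $A$. If $s_-<s\le s_+$, the bound holds by construction.
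If $s>s_+$, apply W3 to the ancestor of $B$ of level $s_+$.

We now deduce \eqref{strong} from \eqref{weak} alone, so that $C_1$ does
not depend on $s$. Fix a test $f$ with $1\le s\le s_-$, and let $N$ and
$H$ be its parameters. Then $R^s\le N(AH)^{-73}$. Let $\ell_1$ and
$\ell_2$ be the largest dyadic numbers not exceeding $NH^{-8}$ and
$N(AH)^{-24}$ respectively. Then
$$
\ell_2\le\ell_1\qquad\text{and}\qquad
R^s\le\frac N{512(AH)^{72}}\le\frac{\ell_2^3}{64N^2}.
$$
For $f=V_{k,L,\lambda}$ we have $\ell_1\le\lambda^2/L$, and for
$f=W_{K,L}$ we have $\ell_1\le L/K^4$. So Lemma~\ref{orth}(b) or (c) gives
$$
\EE_Bf\ll\max_{1\le k\le H^2}\EE_BY_{k,\ell_1}.
$$
For $k\le H^2$ and $\lambda<\ell_2$, the bound \eqref{weak} for the test
$V_{k,\ell_1,\lambda}$ gives
$$
\frac\lambda{\ell_1}\,\EE_BV_{k,\ell_1,\lambda}
\ll\frac\lambda{\ell_1}\,Ak^2\Big(\frac N\lambda\Big)^{1/2}
\ll AH^{12}\Big(\frac\lambda N\Big)^{1/2}
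\le\Big(\frac\lambda{\ell_2}\Big)^{1/2}.
$$
Lemma~\ref{orth}(a), with $L=\ell_1$ and $\ell=\ell_2$, now gives
$\EE_BY_{k,\ell_1}\ll1$. \qed

\subsection{Counting removed boxes}

Fix $s$ and a test $f$ with $s_-<s\le s_+$. By \eqref{strong}, W2 and
Markov's inequality, the boxes of level $s$ removed on account of $f$ fill
a proportion $\ll A^{-1}H^{-1/2}$ of each box in $\JJ_{s_-}$. Moreover
$R^{s-s_-}\le8R^2(AH)^{75}$, so
$$
4^{s-s_-}\ll(AH)^{150/\rho}\le(AH)^{1/16}.
$$
Call $(k,N/L,N/\lambda)$ or $(K,N/L)$ the {\em shape} of the test. The
shape determines $H$. The condition $s_-<s\le s_+$ forces
$R^{s-1}/(8H^2)<N<R^s(AH)^{73}$, so each shape occurs for
$O_R(\log AH)$ values of $N$. Hence the left side of \eqref{cond} is
$$
\ll_R A^{-7/8}\sum_{\text{shapes}}H^{-3/8}
\le A^{-7/8}\Big(\sum_{k,j\ge1}k^{-3/2}\,j\,2^{-3j/8}
+\sum_{i,j\ge0}2^{-3i/16-3j/8}\Big).
$$
Thus \eqref{cond} holds for large $A$, and $\dim\KK\ge3-1/\rho$.

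Let $z\in\KK$. By W3 we have $W_{K,L}(z)\le C_0AH^{1/2}$. So by
\eqref{easy}, every $I\in\DD_L$ with $L\ge\sqrt K$ satisfies
$$
\|G_K(1_I)\|_\infty\ll A^{1/4}K^{15/16}N^{3/8}L^{1/8}.
$$
The integers in any interval $[1,N']$ can be partitioned into intervals
from the collections $\DD_L$ with $N\le N'$, using at most two of each
length. Summing as in \eqref{sumup} gives \eqref{goal}.
Proposition~\ref{p2} follows on letting $\rho\to\infty$. \qed

\section{Preliminaries for Theorem \ref{local}}\label{prelim}

From now on $\kk=(k_1,\dots,k_4)$ runs over the integer vectors with
$0<|k_i|<K$ and $\sum k_i=0$. There are $O(K^3)$ of them. On the plane
$u_1+u_2+u_3=0$ consider the binary form
$$
f_\kk(u):=\frac{u_1^2}{k_1}+\frac{u_2^2}{k_2}+\frac{u_3^2}{k_3}.
$$
In the coordinates $u_1,u_2$ its determinant is $-k_4/(k_1k_2k_3)\ne0$.

\begin{lemma}\label{exact}
Let $U$ be an interval of length $M\ge1$, and let $l_k$ be positive
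integers for $0<|k|<K$. Let $E(\kk)$ be the number of solutions of
$$
\sum k_i\xi_i=\sum k_i\xi_i^2=0\qquad\text{with }\
\xi_i\in U\cap l_{k_i}^{-1}\ZZ .
$$
Then
$$
\sum_\kk(l_{k_1}l_{k_2}l_{k_3}l_{k_4})^{-1/2}E(\kk)\ll K^{5/2}M^2+K^3M .
$$
\end{lemma}

\pf The variable $\xi_i$ takes at most $2Ml_{k_i}$ values. So the
solutions with all $\xi_i$ equal contribute at most $2M$ for each $\kk$.

For any other solution, $u_i:=k_i(\xi_i-\xi_4)$ is a non-trivial rational
zero of $f_\kk$. Hence $k_1k_2k_3k_4$ is a perfect square. By the divisor
bound, this happens for $O(K^{5/2})$ vectors $\kk$.

For each of these, the solutions lie on two planes. Each plane is spanned
by $(1,1,1,1)$ and a non-constant vector $v$ with $\sum k_iv_i=0$. No
three coordinates of $v$ are equal, as otherwise all four would be. After
relabelling so that $v_1\le v_2\le v_3\le v_4$, we therefore have
$v_1\ne v_3$ and $v_2\ne v_4$. A point of the plane is then determined by
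$(\xi_1,\xi_3)$, and also by $(\xi_2,\xi_4)$. So the number of solutions
on it is at most
$$
4M^2\min\{l_{k_1}l_{k_3},\,l_{k_2}l_{k_4}\}
\le4M^2(l_{k_1}l_{k_2}l_{k_3}l_{k_4})^{1/2}.
$$
The lemma follows. \qed

The second lemma uses Jarn\'{\i}k's theorem \cite{J26} that a strictly
convex arc of length at most $X$, where $X\ge1$, contains $O(X^{2/3})$
integer points.

\begin{lemma}\label{inexact}
Let $(r_1,r_2)\ne(0,0)$ and $X\ge1$. For each $\kk$, the system
\begin{equation}\label{sys}
\sum j_i=r_1,\qquad\sum j_i^2/k_i=r_2
\end{equation}
has $O(X^{5/3})$ integer solutions with $|j_i|\le X$. The implied constant
is absolute.
\end{lemma}

\pf Fix $j_4$ and put $u_i:=j_i-k_i(j_4-r_1)/k_4$ for $i\le3$. The system
becomes
$$
u_1+u_2+u_3=0,\qquad f_\kk(u)=r_2+(r_1^2-2r_1j_4)/k_4 .
$$
If the last expression is non-zero, then $(j_1,j_2)$ lies on an ellipse or
a hyperbola, and there are $O(X^{2/3})$ solutions. It vanishes for at most
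one value of $j_4$. In that case $(j_1,j_2)$ lies on at most two lines,
and there are $O(X)$ solutions. \qed

\section{Proof of Theorem \ref{local}}\label{prooflocal}

Since $g$ is real, $\|g\|_4^4=\sum_\kk\prod_ic_{k_i}S_{k_i}$. Part (a)
follows from orthogonality and Lemma~\ref{exact} with $l_k=1$ and $M=3L$,
because $K\le L^2$.

For part (b), implied constants may depend on $\mathcal W$ and $\eta$.
Write
$$
\alpha=\frac aq+\frac\epsilon{q^2},\qquad\beta=\frac{b+\delta}q,\qquad
M:=\frac Lq\ge H^{27}.
$$
Then $\Omega$ is given by $\eta\le|\epsilon|\le2$ and $|\delta|\le2$. We
treat the two signs of $\epsilon$ separately, so fix one of them.

\stage{1} We use a smooth form of the transformation of quadratic sums
found in \cite{HL,FJK}. Poisson summation in residue classes modulo $q$
gives
$$
S_k=\sum_{j\in\ZZ}\gamma_k(j)\int_\RR
w\Big(\frac uM-m\Big)e\big(k\epsilon u^2-(j-k\delta)u\big)\,du,
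$$
where
$$
\gamma_k(j):=\sum_{r\bmod q}e\Big(\frac{kar^2+(kb+j)r}q\Big).
$$
Let $h_k:=\gcd(k,q)$. The Gauss sum $\gamma_k(j)$ vanishes unless
$h_k\mid j$, and it always satisfies $|\gamma_k(j)|\le\sqrt{2qh_k}$.

Put $v_{k,j}:=(j/k-\delta)/(2\epsilon M)-m$. Complete the square and use
the Fourier transform of an imaginary Gaussian. The integral becomes
$$
\frac{e(\pm1/8)}{\sqrt{2|k\epsilon|}}\,
e\Big(-\frac{(j-k\delta)^2}{4k\epsilon}\Big)
\int_\RR\widehat w(\xi)\,e(\xi v_{k,j})\,
e\Big(-\frac{\xi^2}{4k\epsilon M^2}\Big)\,d\xi ,
$$
where $\pm$ is the sign of $k\epsilon$. The function
$\widehat w(\xi)\big(e(-\xi^2/(4k\epsilon M^2))-1\big)$ and its first two
derivatives have $L^1$ norms $O(M^{-2})$. So the last integral equals
$$
w(v_{k,j})+O\big(M^{-2}(1+|v_{k,j}|)^{-2}\big).
$$
Summed over $j$, the error contributes $O(\sqrt q\,K/M)$ to $S_k$. Let
$S_k^*$ be the main term, and define $g^*$ by \eqref{defg} with $S_k^*$ in
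place of $S_k$. On $\Omega$ we then have
$\|g-g^*\|_\infty\ll\sqrt q\,K^2/M\le\sqrt L$. As $|\Omega|\ll q^{-3}$, it
is enough to prove (b) for $g^*$.

\stage{2} Change variables to $\sigma:=1/(4\epsilon)$ and
$\theta:=\delta/(2\epsilon)$. Then $v_{k,j}=(2\sigma j/k-\theta)/M-m$ and
$$
S_k^*=e\Big(\pm\frac18-\frac{k\theta^2}{4\sigma}\Big)
\sqrt{\frac{2|\sigma|}{|k|}}\
\sum_j\gamma_k(j)\,w(v_{k,j})\,e\Big(\theta j-\frac{\sigma j^2}k\Big).
$$
This formula defines $g^*$ on the whole open half-plane where $\sigma$ has
the chosen sign. Since $S^*_{-k}=\overline{S_k^*}$, the function $g^*$ is
real.

Our half of $\Omega$ corresponds to a compact subset of this half-plane
that depends only on $\eta$. On it,
$d\alpha\,d\beta\ll q^{-3}d\sigma\,d\theta$. Fix a smooth function
$\Phi\ge0$, compactly supported in the half-plane, with $\Phi\ge1$ on this
subset. Put $l_k:=|k|/h_k$. Insert $\Phi$ and expand $\|g^*\|_4^4$. The
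factors $e(-k_i\theta^2/(4\sigma))$ cancel because $\sum k_i=0$, and we
get
\begin{equation}\label{expand}
\int\|g^*\|_4^4\,d\alpha\,d\beta\ll q^{-3}\cdot q^2\,\Sigma,\qquad
\Sigma:=\sum_\kk(l_{k_1}l_{k_2}l_{k_3}l_{k_4})^{-1/2}
\sum_{\jj\,:\ h_{k_i}\mid j_i}|I(\kk,\jj)| .
\end{equation}
Here, with $r_1$ and $r_2$ defined by \eqref{sys},
$$
I(\kk,\jj):=\iint\Phi(\sigma,\theta)\,\sigma^2\prod_{i=1}^4w(v_{k_i,j_i})\
e(\theta r_1-\sigma r_2)\,d\sigma\,d\theta .
$$

\stage{3} Consider the terms with $r_1=r_2=0$. Put $\xi_i:=j_i/k_i$, which
lies in $l_{k_i}^{-1}\ZZ$. Then $\sum k_i\xi_i=\sum k_i\xi_i^2=0$. Move
the absolute values and the sums inside the integral. For each
$(\sigma,\theta)$ in the support of $\Phi$, the weights confine all the
$\xi_i$ to one interval of length $O(M)$. By Lemma~\ref{exact}, these
terms contribute
$$
\ll K^{5/2}M^2+K^3M\ll K^{5/2}M^2
$$
to $\Sigma$.

\stage{4} Consider the remaining terms. The integral $I(\kk,\jj)$ vanishes
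unless $|j_i/k_i|\ll M(m+1)$ for all $i$. In that case $|j_i|\ll HM$, and
$$
\partial_\sigma v_{k_i,j_i}\ll m+1,\qquad\partial_\theta v_{k_i,j_i}\ll1 .
$$
Integrating by parts up to twice in each variable gives
$$
I(\kk,\jj)\ll(m+1)^2(1+|r_1|)^{-2}(1+|r_2|)^{-2}.
$$
We have $r_1\in\ZZ$ and $r_2\in(k_1k_2k_3k_4)^{-1}\ZZ$. So the sum of the
right side over all possible pairs $(r_1,r_2)$ is $O((m+1)^2K^4)$. By
Lemma~\ref{inexact}, these terms contribute
$$
\ll K^3\cdot(m+1)^2K^4\cdot(HM)^{5/3}\le H^9M^{5/3}\le M^2
$$
to $\Sigma$.

Thus $\Sigma\ll K^{5/2}M^2$. Since $qM=L$, part (b) follows from
\eqref{expand}. This completes the proof of Theorem~\ref{local}, and with
it that of Theorem~\ref{main}. \qed

\section{The lower bound and further questions}\label{last}

\noindent{\em Proof of {\bf [Q1]}.} Let $q$ be the denominator of a
convergent to $2\alpha$, with $q$ large. Put $h:=\lfloor q/(8\pi)\rfloor$
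and $f(t):=\sum_{n=1}^he(\alpha n^2+nt)$. By Parseval's identity
$\|f\|_\infty\ge\sqrt h$, and by Bernstein's inequality
$\|f'\|_\infty\le2\pi h\|f\|_\infty$. The points $2\alpha m+\beta$ with
$0\le m<q$ come within $2/q$ of every point of $\TT$. So for one of these
$m$,
$$
\Big|\sum_{n=m+1}^{m+h}e(\alpha n^2+\beta n)\Big|
=|f(2\alpha m+\beta)|\ge\sqrt h/2 .
$$
By \eqref{koksma}, $\Delta_N\gg\sqrt q$ for some $N\le2q$. Now let
$q\to\infty$. \qed

\noindent{$\bullet$ \em Lattice points under a curve.} Let $P$ be a
polynomial with coefficient vector in $\Sq_d$. By Koksma's inequality,
every function $\phi$ of bounded variation on $\TT$ satisfies
$$
\sum_{n=1}^N\phi(P(n))=N\int_\TT\phi+O_P\big(\mathrm{Var}(\phi)\sqrt N\big).
$$
In particular, uniformly in $\gamma\in\RR$,
$$
\sum_{n=1}^N\lfloor P(n)+\gamma\rfloor
=\sum_{n=1}^N\big(P(n)+\gamma-\tfrac12\big)+O_P(\sqrt N).
$$

\medskip

\noindent{$\bullet$ \em Is $\sqrt N$ optimal in higher degree?} We expect
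that no polynomial of degree $d\ge3$ with irrational leading coefficient
has $\Delta_N=o(\sqrt N)$. The proof of {\bf [Q1]} does not extend, because
a shift of $n$ then changes more than the linear and constant terms.

\medskip

\noindent{$\bullet$ \em Fewer free coefficients.} Both constructions vary
the linear coefficient, so they say nothing about the monomials
$\alpha n^d$. We also do not know whether Theorem~\ref{cubic} holds for
arbitrary $(y_n)$ with quadratic perturbations in place of cubic ones.

\begin{thebibliography}{99}

\bibitem{AL} C.~Aistleitner and G.~Larcher, Metric results on the
discrepancy of sequences $(a_n\alpha)_{n\ge1}$ modulo one for integer
sequences $(a_n)_{n\ge1}$ of polynomial growth, {\em Mathematika} 62
(2016), 478--491.

\bibitem{BV} D.~Badziahin and S.~Velani, Multiplicatively badly
approximable numbers and generalised Cantor sets, {\em Adv. Math.} 228
(2011), 2766--2796. Numbering as in the arXiv version of July 2010.

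\bibitem{Ba} R.~C.~Baker, Metric number theory and the large sieve,
{\em J. London Math. Soc.} (2) 24 (1981), 34--40.

\bibitem{Be} H.~Behnke, Zur Theorie der diophantischen Approximationen,
{\em Abh. Math. Sem. Univ. Hamburg} 3 (1924), 261--318.

\bibitem{CKMS} C.~Chen, B.~Kerr, J.~Maynard and I.~E.~Shparlinski, Metric
theory of Weyl sums, {\em Math. Ann.} 385 (2023), 309--355.

\bibitem{CS} C.~Chen and I.~E.~Shparlinski, New bounds of Weyl sums,
arXiv:1903.07330.

\bibitem{Co} A.~C\'ordoba, The Kakeya maximal function and the spherical
summation multipliers, {\em Amer. J. Math.} 99 (1977), 1--22.

\bibitem{DT} M.~Drmota and R.~F.~Tichy, {\em Sequences, Discrepancies and
Applications}, Lecture Notes in Math. 1651, Springer, 1997.

\bibitem{Fed} H.~Federer, {\em Geometric Measure Theory}, Springer, 1969.

\bibitem{FK} A.~Fedotov and F.~Klopp, An exact renormalization formula for
Gaussian exponential sums and applications, {\em Amer. J. Math.} 134
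(2012), 711--748.

\bibitem{Fef} C.~Fefferman, A note on spherical summation multipliers,
{\em Israel J. Math.} 15 (1973), 44--52.

\bibitem{FJK} H.~Fiedler, W.~Jurkat and O.~K\"orner, Asymptotic expansions
of finite theta series, {\em Acta Arith.} 32 (1977), 129--146.

\bibitem{HL} G.~H.~Hardy and J.~E.~Littlewood, Some problems of
Diophantine approximation II, {\em Acta Math.} 37 (1914), 193--239.

\bibitem{J26} V.~Jarn\'{\i}k, \"Uber die Gitterpunkte auf konvexen Kurven,
{\em Math. Z.} 24 (1926), 500--518.

\bibitem{J28} V.~Jarn\'{\i}k, Zur metrischen Theorie der diophantischen
Approximationen, {\em Prace Mat.-Fiz.} 36 (1928/29), 91--106.

\end{thebibliography}

\end{document}
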